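\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}[theorem]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ii}{\mathrm{i}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\fe}{\mathfrak{e}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\up}{{\uparrow}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\Neel}{\textup{N\'eel}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\diag}{diag}

\title{N\'eel Overlaps for the Hubbard Chain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The overlap of the N\'eel state with a Bethe vector of the Heisenberg chain is known to vanish unless the Bethe roots are symmetric about the origin, and it is then given by a ratio of two Gaudin determinants. For the Hubbard chain, such formulas have been available only at infinite coupling or as conjectures. We prove one at every nonzero coupling, for the N\'eel state, the density wave of doublons and the uniform condensate of doublons. It holds for all regular solutions of the Lieb--Wu equations, real or complex. The proof resembles Venkateswaran's term-by-term evaluation of vanishing integrals of Hall--Littlewood polynomials. We also show that the selection rule assumed in the overlap conjecture of Rylands, Bertini and Calabrese fails for the dimerized states that they consider.
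\end{abstract}

\maketitle

\section{Introduction}

A basic evaluation in the theory of quantum spin chains, due to Brockmann, De Nardis, Wouters and Caux \cite{BDWC1,BDWC2}, reads as follows.

\begin{theorem}\label{xxx}
Let $4$ divide $L$, and let $\Psi\neq0$ be a Bethe eigenvector of the periodic Heisenberg chain of length $L$, with $L/2$ nonsingular roots. Its overlap with $|\Neel\rangle=|\dn\up\dn\up\cdots\rangle$ is zero unless the roots are of the form $\pm\mu_1,\dots,\pm\mu_{L/4}$. In that case
\[
\frac{|\langle\Neel|\Psi\rangle|^2}{\|\Psi\|^2}=\Bigg|\prod_{l}\frac{\mu_l^2+1/4}{16\mu_l^2}\cdot\frac{\det G^+}{\det G^-}\Bigg|.
\]
\end{theorem}

Here $G^+$ and $G^-$ are the even and odd parts of the Jacobian matrix of the logarithmic Bethe equations. These numbers are the spectral weights of the N\'eel state. They are the input from which the quench action method \cite{CE} predicts the behaviour of the chain at large times. Similar formulas are now known for many initial states of spin chains \cite{GP,Go}. The vanishing is explained by the fact that these states are annihilated by the conserved charges that are odd under reflection \cite{PPV}.

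The Heisenberg chain is a strong coupling limit of the Hubbard chain, so one would like such a theorem for the Hubbard chain at finite coupling $U$. The decay of N\'eel order in this model has been studied numerically \cite{BDH}, and exact results on quenches exist at $U=\infty$ \cite{BTC}. The closest work is that of Rylands, Bertini and Calabrese \cite{RBC}. Following a heuristic of Gombor and Bajnok \cite{GB}, they conjectured a formula of the above shape for a family of dimerized states, and tested it at $U=\infty$ and at low density. A continuum limit of their conjecture is used in \cite{RCB}. To our knowledge no formula of this kind has been proved at finite $U$ for any initial state, and none has been proposed for the N\'eel state.

In this paper we solve the problem for the N\'eel state. Let $U=4u\neq0$ and let $L$ be even. We build the eigenvectors over a fully polarized state. Those that matter are labelled by solutions of the Lieb--Wu equations at coupling $-U$, with $2M$ momenta $k_j$ and $M$ spin roots $\lambda_l$. Write $M=2n+\delta$ with $\delta\in\{0,1\}$. We show that the overlap vanishes unless, after reordering, $k_{2p}=-k_{2p-1}$ for all $p$ and the spin roots are $\pm\mu_1,\dots,\pm\mu_n$, together with $0$ if $\delta=1$. In that case
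\begin{equation}\label{main}
\frac{|\langle\Neel|\Psi\rangle|^2}{\|\Psi\|^2}=\frac1{4^M}\binom{L-2M}{L/2-M}^{-1}
\Bigg|\frac{\prod_{p=1}^M\sin^2k_{2p}}{(2u)^\delta\prod_{l=1}^n\mu_l^2(\mu_l^2+u^2)}\cdot\frac{\det G^+}{\det G^-}\Bigg|.
\end{equation}
The result covers every regular solution, as defined in Section 2, and uses no string hypothesis. We do not treat singular solutions or the completeness of the Bethe ansatz.

The method shares its starting point with Venkateswaran's work on vanishing integrals \cite{V}. She splits a Hall--Littlewood polynomial into one term for each permutation and regularizes the singular terms. She then removes a pair of variables at a time by taking a residue, and the answer is organized by matchings. A Bethe vector is a vector-valued sum of the same form, and we also treat its overlap term by term. For spin chains without nesting, a related analysis of poles was given by Jiang and Pozsgay \cite{JP}, building on Korepin's computation of norms \cite{Ko}. Two further ingredients are needed here. First, our terms have poles that involve four or more momenta, and we use Shastry's conserved charge to show that these cancel. Second, removing a pair of electrons does not leave a smaller solution of the nested equations. We therefore replace the usual induction by a lemma that produces a Jacobian determinant directly from the residues.

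The paper is arranged as follows. Section 2 recalls the Bethe vectors. Section 3 sets up the termwise summation, and Section 4 proves the cancellation of poles. In Section 5 we apply the method to scalar products. This gives the case of the norm formula conjectured by G\"ohmann and Korepin \cite{GK} that we need for normalization. Section 6 contains the main theorem, on the condensate of doublons. In Section 7 we deduce \eqref{main} and its relatives, and in Section 8 we return to the states of \cite{RBC}.

\section{Background and Notation}

Our conventions for Bethe vectors follow \cite{GK} and \cite[Chapter 3]{EFGKK}. Fix $L\geq3$ and a real number $U=4u\neq0$. The Hamiltonian is
\[
H=-\sum_{x}\sum_{a=\up,\dn}\big(c^\dagger_{x,a}c_{x+1,a}+c^\dagger_{x+1,a}c_{x,a}\big)+U\sum_xn_{x,\up}n_{x,\dn},
\]
where $x$ runs over the ring $\mathbb Z/L$, or over the line $\mathbb Z$ when we say so. A state of $N$ electrons is identified with the antisymmetric function $\Psi(x)\in(\mathbb C^2)^{\otimes N}$ whose components are $\langle0|c_{x_1,a_1}\cdots c_{x_N,a_N}|\Psi\rangle$. Let $(\cdot,\cdot)$ be the standard bilinear form on $(\mathbb C^2)^{\otimes N}$. On the ring we put
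\[
[\Psi',\Psi]=\frac1{N!}\sum_{x\in\{1,\dots,L\}^N}(\Psi'(x),\Psi(x)),\qquad\text{so that}\qquad\|\Psi\|^2=[\overline\Psi,\Psi].
\]
The operator $d_x^\dagger=c^\dagger_{x,\up}c^\dagger_{x,\dn}$ creates a doublon. The \emph{condensate} of $M$ doublons is
\[
\Phi_M=\frac{(\zeta^\dagger)^M}{M!}|0\rangle,\qquad\zeta^\dagger=\sum_xd^\dagger_x.
\]

Let $k=(k_1,\dots,k_N)$ be complex numbers modulo $2\pi$, and let $\lambda\in\mathbb C^M$. Unless stated otherwise, $N=2M$. We write $z_j=e^{\ii k_j}$, $s_j=\sin k_j$, and
\[
f(v)=\frac{v-2\ii u}{v},\qquad\hat f(v)=f(v)f(-v),\qquad\rho(v)=\frac{v-\ii u}{v+\ii u},\qquad\alpha(v)=\prod_{j=1}^N\rho(v-s_j).
\]
Let $\varphi(s;\lambda)\in(\mathbb C^2)^{\otimes N}$ be the vector with $M$ down spins whose component with down spins at $j_1<\dots<j_M$ is
\begin{equation}\label{phi}
\sum_{\sigma\in\fS_M}\sigma\Bigg(\prod_{l<m}f(\lambda_l-\lambda_m)\prod_{l=1}^M\frac{2\ii u}{\lambda_l-s_{j_l}+\ii u}\prod_{j<j_l}\rho(\lambda_l-s_j)\Bigg),
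\end{equation}
where $\sigma$ permutes the $\lambda_l$. For $w\in\fS_N$ put $\varphi_w=\varphi(s_{w(1)},\dots,s_{w(N)};\lambda)$ and $A_w=\sgn(w)\varphi_w$. The Bethe vector is given by
\begin{equation}\label{psi}
\Psi_{k,\lambda}(x)=\sum_{w\in\fS_N}A_w\,z_{w(1)}^{x_1}\cdots z_{w(N)}^{x_N}\qquad(x_1\leq\dots\leq x_N).
\end{equation}
It is antisymmetric in $k$ and symmetric in $\lambda$.

Suppose $w'$ is obtained from $w$ by exchanging the entries in positions $j$ and $j+1$. Let $\Pi$ exchange these two tensor factors, and put $v=s_{w(j)}-s_{w(j+1)}$. Then
\begin{equation}\label{exch}
(1+\Pi)(\varphi_w-\varphi_{w'})=0,\qquad(1-\Pi)\big((v-2\ii u)\varphi_w+(v+2\ii u)\varphi_{w'}\big)=0.
\end{equation}
We use the following basic fact \cite{LW,EFGKK}. For any number of electrons and any vectors $\varphi_w$ satisfying \eqref{exch}, the sum \eqref{psi} extends to an antisymmetric eigenfunction of $H$ on the line, with eigenvalue $E_H(z)=-\sum_j(z_j+z_j^{-1})$. We call it a \emph{Bethe function}. The relations \eqref{exch} are local. So if we fix the entries of $w$ and the spins outside a segment of consecutive positions, the remaining terms define a Bethe function of the electrons in the segment.

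The Lieb--Wu equations are $b_j=\beta_l=1$ for all $j,l$, where
\[
b_j=z_j^L\prod_{l=1}^M\rho(\lambda_l-s_j)^{-1},\qquad\beta_l=\alpha(\lambda_l)\prod_{m\neq l}\frac{f(\lambda_m-\lambda_l)}{f(\lambda_l-\lambda_m)}.
\]
A solution is \emph{regular} if the $z_j$ are distinct, $\lambda_l-s_j\neq\pm\ii u$, and $\lambda_l-\lambda_m\neq0,\pm2\ii u$ for $l\neq m$. Then $\Psi_{k,\lambda}$ is either zero or an eigenvector of $H$ on the ring.

The Gaudin matrix is $G=-\ii\,\partial(\log b,\log\beta)/\partial(k,\lambda)$. With $\kappa_r(v)=2ru/(v^2+r^2u^2)$, its entries are
\begin{gather*}
G_{j,j'}=\delta_{jj'}\Big(L+\cos k_j\sum_l\kappa_1(\lambda_l-s_j)\Big),\qquad G_{j,N+l}=-\kappa_1(\lambda_l-s_j),\qquad G_{N+l,j}=-\cos k_j\,\kappa_1(\lambda_l-s_j),\\
G_{N+l,N+m}=\kappa_2(\lambda_l-\lambda_m)+\delta_{lm}\Big(\sum_j\kappa_1(\lambda_l-s_j)-\sum_{m'}\kappa_2(\lambda_l-\lambda_{m'})\Big).
\end{gather*}
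A regular solution is \emph{paired} if it can be ordered so that
\begin{equation}\label{paired}
k_{2p}=-k_{2p-1}\quad(1\leq p\leq M),\qquad\lambda=(\mu_1,-\mu_1,\dots,\mu_n,-\mu_n,0^\delta).
\end{equation}
Here $M=2n+\delta$, and $0^\delta$ stands for one zero if $\delta=1$ and for nothing if $\delta=0$. For a paired solution, negation induces an involution of the $N+M$ indices, and this involution commutes with $G$. We write $G^\pm$ for the restriction of $G$ to its $\pm1$ eigenspace.

We will perturb a regular solution while keeping the equations $\beta_l=1$. Let $\cO_{k,\lambda}$ be the ring of germs of holomorphic functions of $(z,\lambda)$ at that solution, modulo the ideal generated by the $\beta_l-1$.

\begin{lemma}\label{flat}
The ring $\cO_{k,\lambda}$ is a free module of finite rank over the ring of germs in $z$ alone.
\end{lemma}

\begin{proof}
It suffices to show that for fixed $z$ the equations $\beta_l=1$ have finitely many regular solutions. Indeed, $\cO_{k,\lambda}$ is then a complete intersection of dimension $N$, finite over a regular local ring of dimension $N$, and hence free.

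Put $P^\pm(v)=\prod_j(v-s_j\pm\ii u)$. For a regular solution, $q(v)=\prod_l(v-\lambda_l)$ divides
\[
P^-(v)\big(q(v+2\ii u)-q(v)\big)+P^+(v)\big(q(v-2\ii u)-q(v)\big).
\]
The monic polynomials $q$ of degree $M$ with this property form an affine variety, which is finite if it is bounded. Suppose it is unbounded. Rescale $v$ by the largest modulus of a root and pass to a limit. We obtain a monic $q$ of degree $M$ that has $m\geq1$ nonzero roots and divides $v^{N-1}(vq''-Nq')$. Its nonzero roots must be simple, and $vq''(v)/q'(v)=N$ at each of them. Averaging over these roots gives $2(M-m)+m-1=N=2M$, which is absurd.
\end{proof}

\begin{lemma}\label{rot}
Let $w^\circ=(w(N),w(1),\dots,w(N-1))$, and let $\mathsf R$ move the first tensor factor to the end. In $\cO_{k,\lambda}$ we have
\[
z_{w(N)}^LA_w=(-1)^{N-1}\,b_{w(N)}\,\mathsf RA_{w^\circ}.
\]
\end{lemma}

\begin{proof}
Compare $\prod_l\rho(\lambda_l-s_{w(N)})\cdot\varphi_w$ with $\mathsf R\varphi_{w^\circ}$, term by term in \eqref{phi}. If the last spin is up, the terms are equal. If it is down and carries the root $\lambda_l$, their ratio is $\beta_l$.
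\end{proof}

\section{Termwise Summation}

We start with the algebraic statement that will produce all of our determinants. A set in an exponent denotes a product, as in $b^I=\prod_{i\in I}b_i$.

Let $\cO$ be a Noetherian local ring and $X$ a finite set. Let $\cP$ be a family of disjoint nonempty subsets of $X$, called blocks. Let $(\epsilon_p)_{p\in\cP}$ be a regular sequence in the maximal ideal, and let $(b_i)_{i\in X}$ be units. Put $y_p=1-1/b^p$. We use the ideals $\fb=(b_i-1:i\in X)$ and $\fe_J=(\epsilon_p:p\in J)$, and write $\cup J$ for the union of the blocks in $J\subseteq\cP$.

\begin{lemma}\label{jac}
Let $F$ and $g_I$ $(I\subseteq X)$ be elements of $\cO$ with $\epsilon^{\cP}F=\sum_Ib^Ig_I$. Put $R_J=\sum_{I\supseteq\cup J}g_I$, and assume:
\begin{enumerate}
\item[(a)] $\epsilon_p$ divides $g_I$ if $\emptyset\neq I\cap p\neq p$, and divides $g_I+b^pg_{I\cup p}$ if $I\cap p=\emptyset$;
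\item[(b)] $R_J\in\fe_J$ for every $J\neq\cP$.
\end{enumerate}
Then the following hold.
\begin{enumerate}
\item[(i)] If $R_{\cP}\in\fe_{\cP}$, then $F\in\fb$.
\item[(ii)] Let $B$ be a square matrix over $\cO$ whose index set contains $\cP$, and suppose that $B\binom{\epsilon}{\xi}=\binom y0$ for some, possibly empty, vector $\xi$. Write $B^J$ for $B$ with the rows and columns in $J$ deleted. If $R_{\cP}\equiv\gamma\det B^{\cP}\pmod{\fe_{\cP}}$ with $\gamma\in\cO$, then $F\equiv\gamma\det B\pmod{\fb}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every $I$ is uniquely a disjoint union $I_0\sqcup(\cup J)$ in which $I_0$ contains no block. Fix such an $I_0$, and a set $K$ of blocks disjoint from it. Consider
\[
\sum_{J\supseteq K}b^{\cup J}g_{I_0\sqcup(\cup J)},
\]
where $J$ runs over sets of blocks disjoint from $I_0$. By (a) this is divisible by each $\epsilon_p$ with $p\notin K$. Since the sequence is regular, it equals $\epsilon^{\cP\setminus K}h_{K,I_0}$ for some $h_{K,I_0}\in\cO$. Put $h_K=\sum_{I_0}h_{K,I_0}$. Then $F=\sum_{I_0}b^{I_0}h_{\emptyset,I_0}\equiv h_\emptyset\pmod\fb$. Using $1-y_p=1/b^p$, we also get
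\[
\Theta_J(h):=\sum_{K\supseteq J}(-y)^{K\setminus J}\epsilon^{\cP\setminus K}h_K=b^{\cup J}R_J.
\]

\begin{claim}\label{gauge}
If a family $(h_K)$ satisfies $\Theta_J(h)\in\fe_J$ for all $J\subseteq\cP$, then $h_\emptyset$ lies in the ideal generated by the $y_p$.
\end{claim}

Take $K$ of maximal size with $h_K\neq0$. Then $\epsilon^{\cP\setminus K}h_K=\Theta_K(h)\in\fe_K$, so regularity gives $h_K=\sum_{p\in K}\epsilon_pv_p$. Replace $h_K$ by $0$, and $h_{K\setminus\{p\}}$ by $h_{K\setminus\{p\}}-y_pv_p$ for each $p\in K$. In $\Theta_J$, the changes involving $v_p$ cancel if $p\notin J$ and lie in $\fe_J$ if $p\in J$. So the hypothesis is preserved. After finitely many steps the family is zero, and $h_\emptyset$ has changed only by multiples of the $y_p$. This proves the claim, and (i) follows.

For (ii), put $h'_K=\det B^K$. Expanding in principal minors gives
\[
\Theta_J(h')=\det\big(B^J\diag(\epsilon,1)-\diag(y,0)\big),
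\]
where $\epsilon$ and $y$ are restricted to $\cP\setminus J$. Modulo $\fe_J$, this matrix annihilates $(1,\dots,1,\xi)^T$. If $J\neq\cP$, that vector has an entry $1$, so $\Theta_J(h')\in\fe_J$. Since $\Theta_{\cP}(h')=\det B^{\cP}$, Claim \ref{gauge} applies to $h-\gamma b^{\cup\cP}h'$.
\end{proof}

We now describe the sums to which the lemma will be applied. Fix $\omega\in\{0,\frac12\}$, with $0^0=1$, and let
\[
S_L(t_1,\dots,t_m)=\sum_{1\leq x_1\leq\dots\leq x_m\leq L}\omega^{\#\{r:\,x_r=x_{r+1}\}}\,t_1^{x_1}\cdots t_m^{x_m}.
\]
Put $\chi(t)=\omega+t/(1-t)$ and $T=t_1\cdots t_m$. The same sums over the half-lines $x_r\geq1$ and $x_r\leq0$ converge, in suitable regions, to the rational functions
\[
S^+=\frac T{1-T}\prod_{r=2}^m\chi(t_r\cdots t_m),\qquad S^-=\frac T{T-1}\prod_{r=1}^{m-1}\chi\big((t_1\cdots t_r)^{-1}\big).
\]
All three functions equal $1$ for $m=0$. We also put $S^0=\prod_{r=2}^m\chi(t_r\cdots t_m)$. If $t$ and $t'$ are lists, and $T$ is the product of the nonempty list $t$, then on $T=1$
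\begin{equation}\label{res}
(T-1)S^+(t',t)=-S^+(t')S^0(t),\qquad(T-1)S^-(t,t')=S^0(t)S^-(t').
\end{equation}

\begin{lemma}\label{brion}
For $m\geq1$ we have
\begin{gather}
\sum_{r=0}^mS^-(t_1,\dots,t_r)\,S^+(t_{r+1},\dots,t_m)=0,\label{line}\\
\sum_{r=0}^mS^+(t_1,\dots,t_r)\,(t_{r+1}\cdots t_m)^LS^-(t_{r+1},\dots,t_m)=S_L(t_1,\dots,t_m).\label{split}
\end{gather}
\end{lemma}

\begin{proof}
These are instances of Brion's formula and its relatives \cite{Br,La}, and we check them directly. Write $*$ for the associative product that appears on the left sides. Let $\tau$ be multiplication by $t_1\cdots t_m$, which is an automorphism of $*$. Splitting the half-line sums gives $S^+=S_L*\tau^LS^+$ and $\tau^LS^-=K^-*S_L$ for every $L\geq1$. Hence $S^-*S^+=S^-*S_1*\tau S^+=\tau(S^-*S^+)$, which forces \eqref{line}. Thus $S^-$ is the inverse of $S^+$, and \eqref{split} follows.
\end{proof}

Suppose that some two-element subsets of $X$ are declared admissible. A \emph{word} on $C\subseteq X$ is an ordered partition $\pi=(p_1,\dots,p_m)$ of $C$ into admissible pairs. Given variables $z_i\in\mathbb C^*$ for $i\in X$, we write $S_L(\pi)=S_L(z^{p_1},\dots,z^{p_m})$, and likewise for $S^\pm$ and $S^0$.

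Let $\cA$ be the ring of holomorphic germs at a base point, in the $z_i$ and possibly further variables. Let $\cP$ be the set of admissible pairs with $z^p=1$ at the base point. We assume that these pairs are disjoint, and put $\epsilon_p=z^p-1$. Let $\cO$ be a quotient of $\cA$ in which the $\epsilon_p$ form a regular sequence, and in which $z^C-1$ is not a zero divisor whenever $C\neq\emptyset$ carries a word.

\begin{proposition}\label{term}
Let $a(\pi)\in\cA$ be given for each word on $X$, and let the $b_i$ be units of $\cO$. Assume:
\begin{enumerate}
\item[(R)] $(z^p)^L\,a(\pi,p)=b^p\,a(p,\pi)$ in $\cO$, for each admissible $p$ and each word $\pi$ on $X\setminus p$;
\item[(V)] if $|C|\geq4$ and the concatenation $\pi'\pi''$ is a word on $X\setminus C$, then the sum of $a(\pi'\pi\pi'')S^0(\pi)$ over the words $\pi$ on $C$ vanishes on the hypersurface $z^C=1$.
\end{enumerate}
Then $F=\sum_\pi a(\pi)S_L(\pi)$ satisfies the hypotheses of Lemma \ref{jac} for suitable $g_I$. If $\cP$ does not cover $X$, then $R_{\cP}\in\fe_{\cP}$. If it does, then $R_{\cP}\equiv a(\pi_0)\pmod{\fe_{\cP}}$, where $\pi_0$ lists $\cP$ in any order.
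\end{proposition}

\begin{proof}
For $I\subseteq X$, sum over the words $\pi'$ on $X\setminus I$ and $\pi''$ on $I$ to define
\[
F_I=(z^I)^L\sum a(\pi'\pi'')S^+(\pi')S^-(\pi''),\qquad\tilde F_I=\sum a(\pi''\pi')S^-(\pi'')S^+(\pi').
\]
By \eqref{split}, $F=\sum_IF_I$. Each term has at most simple poles. They lie on the hypersurfaces $z^C=1$, where $C$ is the union of a final segment of $\pi'$ or of an initial segment of $\pi''$. For $|C|\geq4$, the residues of $F_I$ and $\tilde F_I$ vanish by \eqref{res} and (V). Hence $\epsilon^{\cP}F_I$ and $g_I:=\epsilon^{\cP}\tilde F_I$ belong to $\cA$.

Now clear denominators and apply (R) once for each pair of $\pi''$. The denominators are not zero divisors in $\cO$, so $\epsilon^{\cP}F_I=b^Ig_I$ in $\cO$.

If $I$ separates the two elements of $p\in\cP$, then no term has a pole at $\epsilon_p=0$. If $I\cap p=\emptyset$, then $F_I$ and $F_{I\cup p}$ have opposite residues there, by \eqref{res}. This gives (a).

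Finally, let $J=\{p_1,\dots,p_r\}$, and restrict $R_J$ to $\epsilon_{p_1}=0$, then to $\epsilon_{p_2}=0$, and so on. At the first step only the words $\pi''$ that begin with $p_1$ survive, and \eqref{res} removes $p_1$ from the argument of $S^-$. After $r$ steps we are left with
\[
\epsilon^{\cP\setminus J}\sum_\pi a(p_1,\dots,p_r,\pi)\,(S^-*S^+)(\pi),
\]
where $\pi$ runs over the words on $X\setminus\cup J$. By \eqref{line} this is zero unless $\cup J=X$, in which case it is $a(p_1,\dots,p_r)$. This gives (b) and the last two assertions.
\end{proof}

\section{Vanishing Sums on the Line}

Fix a regular solution $(k,\lambda)$ as base point, and let $\cO=\cO_{k,\lambda}$. We use Proposition \ref{term} in two situations.

\smallskip
\noindent\textbf{Scalar products.} Let $(k',\lambda')$ be a second regular solution, with amplitudes $A'_{w'}$. Its entries are variables in $\cA$ and are frozen in $\cO$. The set $X$ indexes the $2N$ variables $z_j,z'_j$. A pair is admissible if it has one primed and one unprimed member, so a word on $X$ is a pair of permutations $(w,w')$. Take $a(w,w')=(A'_{w'},A_w)$ and $\omega=\frac12$, and put $b_i=1$ for the primed indices. An antisymmetric function vanishes when three coordinates coincide, so $F=[\Psi_{k',\lambda'},\Psi_{k,\lambda}]$.

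\smallskip
\noindent\textbf{Overlaps.} Here $X=\{1,\dots,N\}$, all pairs are admissible, and $\omega=0$. Let $a(p_1,\dots,p_M)$ be the $\dn\up\cdots\dn\up$ component of the sum of the $A_w$ with $\{w(2r-1),w(2r)\}=p_r$ for all $r$. Then $F=\langle\Phi_M|\Psi_{k,\lambda}\rangle$.

\smallskip
In both situations the pairs in $\cP$ are disjoint, because the momenta of a regular solution are distinct. The conditions on $\cO$ follow from Lemma \ref{flat}. Condition (R) follows from Lemma \ref{rot}, since $\mathsf R$ preserves $(\cdot,\cdot)$ and $\mathsf R^2$ fixes $\dn\up\cdots\dn\up$. The purpose of this section is to verify (V).

We need the first higher charge of the Hubbard chain. With $\bar a$ the spin opposite to $a$, it is
\[
Q=\sum_{x,a}J^{(2)}_{x,a}-U\sum_{x,a}J^{(1)}_{x,a}\,(n_{x,\bar a}+n_{x+1,\bar a}-1),\qquad J^{(r)}_{x,a}=c^\dagger_{x,a}c_{x+r,a}-c^\dagger_{x+r,a}c_{x,a},
\]
and it commutes with $H$ \cite{Sh}. Let $T_j$ increase $x_j$ by one, let $D_j=T_j-T_j^{-1}$, and let $\mathbf 1_{ij}$ be multiplication by the indicator of $x_i=x_j$. On antisymmetric functions,
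\begin{align*}
H&=-\sum_j(T_j+T_j^{-1})+U\sum_{i<j}\mathbf 1_{ij},\\
Q&=\sum_j(T_j^2-T_j^{-2}+UD_j)-U\sum_{i\neq j}(D_j\mathbf 1_{ij}+\mathbf 1_{ij}D_j).
\end{align*}
Put $E_Q(z)=\sum_j\big(z_j^2-z_j^{-2}+U(z_j-z_j^{-1})\big)$.

\begin{lemma}\label{charge}
On the line, $Q\Phi_m=0$ for every $m$. Moreover $Q\Psi=E_Q(z)\Psi$ for every family of Bethe functions $\Psi$ that depends rationally on $z$.
\end{lemma}

\begin{proof}
The first sum in $Q$ is a real antisymmetric one-body operator that acts equally on both spins. So it commutes with $\zeta^\dagger$ and annihilates $\Phi_m$. In every configuration of $\Phi_m$, a bond $(x,x+1)$ holds zero, one or two doublons. If it holds zero or two, then $J^{(1)}_{x,a}$ gives zero. If it holds one, then $n_{x,\bar a}+n_{x+1,\bar a}-1$ gives zero. This proves the first statement.

For the second, by continuity it suffices to treat a Bethe function whose $z_1,\dots,z_m$ are algebraically independent over $\mathbb Q(U)$. We use induction on $m$, the case $m=1$ being clear. Let $m\geq2$ and $\Xi=(Q-E_Q(z))\Psi$.

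Suppose $x_1\leq\dots\leq x_m$ and $x_{j+1}-x_j\geq3$. At $x$, the operator $Q$ is the sum of the operators for the first $j$ and for the last $m-j$ electrons. It involves only points at which the first group lies to the left of the second. Group the terms of \eqref{psi} by the set $\{w(1),\dots,w(j)\}$. Each part is a Bethe function in either group of electrons, so $\Xi(x)=0$ by induction.

Thus $\Xi$ is supported on configurations with all gaps at most $2$, and there are finitely many of these up to translation. Translating all electrons multiplies $\Xi$ by $t=z_1\cdots z_m$. Also $H\Xi=E_H(z)\Xi$, since $H$ and $Q$ commute. If $\Xi\neq0$, then $E_H(z)$ is an eigenvalue of a finite matrix over $\mathbb Q(U,t)$. This is impossible, because $E_H(z)$ and $t$ are algebraically independent for $m\geq2$.
\end{proof}

\begin{proposition}\label{vanish}
Condition \textup{(V)} holds for scalar products and for overlaps.
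\end{proposition}

\begin{proof}
We interpret the sum in (V) as a regularized sum over the line, in the manner of \cite{La}. Let $\Gamma=\mathbb Z^d/\mathbb Z(1,\dots,1)$. Call a function $\phi$ on $\Gamma$ \emph{summable} if $P\phi$ has finite support for some difference operator $P$ with constant coefficients adding up to $1$. In that case put $\Sigma\phi=\sum_x(P\phi)(x)$. Such operators commute and preserve finite sums. Hence $\Sigma$ is well defined, linear, and invariant under translations and under permutations of the coordinates.

Call $c(x)$ \emph{piecewise constant} if, for some $R$, it depends only on the differences $x_i-x_j$ truncated to $[-R,R]$. These functions form an algebra that is stable under translations. Each of them is a linear combination of indicators of cones $x^0+\sum_C\mathbb Z_{\geq0}e_C$. Here $C$ runs through a chain of proper nonempty subsets of $\{1,\dots,d\}$, and $e_C$ is the indicator vector of $C$. Consequently, if $t_1\cdots t_d=1$ and no proper nonempty subproduct equals $1$, then $c(x)t^x$ is summable, and $\Sigma$ is computed by summing geometric series.

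A Bethe function is a combination of exponentials with piecewise constant coefficients, and $\Phi_m$ is piecewise constant. So we may sum by parts in the two computations below. In doing so, $H$ is symmetric and $Q$ is antisymmetric.

Let $|C|=2m\geq4$. The amplitudes are rational, so it suffices to work at a generic point of the hypersurface $z^C=1$. Fix the permutations and the spins outside the segment occupied by $C$.

For scalar products this leaves two Bethe functions $\Psi',\Psi$ of $m$ electrons. Their contribution to (V) is, up to sign, $\Sigma(\Psi',\Psi)/m!$. Summation by parts gives
\[
\big(E_H(z)-E_H(z')\big)\,\Sigma(\Psi',\Psi)=0,
\]
where only the variables in $C$ appear.

For overlaps we are left with one Bethe function $\Psi$ of $2m$ electrons. The function $(\Phi_m,\Psi)$ is symmetric. It is supported on the rearrangements of the points $(x_1,x_1,\dots,x_m,x_m)$ with $x_1<\dots<x_m$. At these points it is $2^m$ times the $\dn\up\cdots\dn\up$ component of $\Psi$. So the contribution to (V) is a constant multiple of $\Sigma(\Phi_m,\Psi)$. By Lemma \ref{charge},
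\[
E_Q(z)\,\Sigma(\Phi_m,\Psi)=\Sigma(\Phi_m,Q\Psi)=-\Sigma(Q\Phi_m,\Psi)=0.
\]

Since $|C|\geq4$, the characters $z_i^{\pm1},z_i^{\pm2}$ $(i\in C)$ remain distinct on the torus $z^C=1$. Hence the scalar factors in both displays are generically nonzero, and the contributions vanish.
\end{proof}

\section{Orthogonality and Norms}

We first run the method for scalar products, where the spin part is known. Write $q_\mu(v)=\prod_m(v-\mu_m)$ and
\[
\Lambda(v)=\frac{\alpha(v)q_\mu(v+2\ii u)+q_\mu(v-2\ii u)}{q_\mu(v)}.
\]
If $(k,\mu)$ is a regular solution and $\lambda$ is arbitrary, then Slavnov's formula \cite{Sl} (see also \cite[Theorem 3.1]{KMT}) reads, in the normalization \eqref{phi},
\begin{equation}\label{slavnov}
\big(\varphi(-s;-\mu),\varphi(s;\lambda)\big)=\frac{\det\big(\partial\Lambda(\lambda_l)/\partial\mu_m\big)}{\det\big(1/(\mu_m-\lambda_l)\big)}.
\end{equation}

\begin{proposition}\label{norm}
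For regular solutions, $[\Psi_{k',\lambda'},\Psi_{k,\lambda}]=0$ unless $(k',\lambda')$ is a reordering of $(-k,-\lambda)$. If $\Psi_{k,\lambda}\neq0$, then
\[
\|\Psi_{k,\lambda}\|^2=\Big|(2u)^M\prod_{l<m}\hat f(\lambda_l-\lambda_m)\,\det G\Big|.
\]
\end{proposition}

\begin{proof}
Elements of $\fb$ vanish at the base point. So by Propositions \ref{term} and \ref{vanish} and Lemma \ref{jac}(i), the scalar product is zero unless $\cP$ covers $X$. We may therefore assume that $(k',\lambda')=(-k,-\mu)$, where $(k,\mu)$ is a regular solution. Modulo $\fe_{\cP}$, the element $R_{\cP}$ is then \eqref{slavnov}, with $s$ frozen and $\lambda$ variable.

Define $\xi_m$ and $\Omega$ by
\[
\sum_m\xi_m\frac{\partial q_\mu}{\partial\mu_m}=q_\lambda-q_\mu,\qquad\Omega_{lm}=-\frac{q_\mu(\lambda_l)}{q_\lambda(\lambda_l-2\ii u)}\,\frac{\partial\Lambda(\lambda_l)}{\partial\mu_m}.
\]
When $q_\mu$ varies in a direction $\dot q$, we have
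\[
q_\mu(v)\dot\Lambda(v)=\alpha(v)\dot q(v+2\ii u)+\dot q(v-2\ii u)-\Lambda(v)\dot q(v).
\]
Since $\Lambda$ has no poles at the $\mu_m$, this shows that $\Omega$ is holomorphic. Taking $\dot q=q_\lambda-q_\mu$ gives $(\Omega\xi)_l=\beta_l-1$, with $s$ frozen. By Cauchy's determinant, \eqref{slavnov} equals $\gamma\det\Omega$, where
\[
\gamma=\frac{\prod_lq_\lambda(\lambda_l-2\ii u)}{\prod_{l<m}(\mu_l-\mu_m)(\lambda_m-\lambda_l)}.
\]

If $q_\lambda\neq q_\mu$ at the base point, then some $\xi_m$ is a unit. Hence $\det\Omega=0$ in $\cO/\fe_{\cP}$, and the scalar product vanishes by Lemma \ref{jac}(i).

Otherwise we may take $\lambda=\mu$ at the base point. Then $(\epsilon,\xi)$ are local coordinates, with $d\epsilon_j=\ii\,dk_j$ and $d\xi_m=d\lambda_m$ there. Write $\binom{y}{\beta-1}=B\binom\epsilon\xi$, choosing $B^{\cP}=\Omega$. At the base point $\det B=\ii^M\det G$ and $\gamma=(-2\ii u)^M\prod_{l<m}\hat f(\lambda_l-\lambda_m)$. Lemma \ref{jac}(ii) gives
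\[
[\Psi_{-k,-\lambda},\Psi_{k,\lambda}]=(2u)^M\prod_{l<m}\hat f(\lambda_l-\lambda_m)\,\det G.
\]
Finally, $(-\bar k,-\bar\lambda)$ is a regular solution and $\overline{\Psi_{k,\lambda}}=\Psi_{-\bar k,-\bar\lambda}$. If $\Psi_{k,\lambda}\neq0$, the first statement therefore forces $\overline{\Psi_{k,\lambda}}=\pm\Psi_{-k,-\lambda}$.
\end{proof}

\section{The Condensate}

This section contains the main result. We first compute the amplitude of a perfect matching. For a list $\nu$ of any length put
\[
Z(\nu)=\prod_l\nu_l^{-1}\prod_{l<m}f(\nu_l+\nu_m).
\]
For $I\subseteq\{1,\dots,M\}$, let $\lambda_I$ be the corresponding sublist of $\lambda$, and let $\lambda[I]$ be $\lambda$ with the entries in $I$ negated.

\begin{lemma}\label{tsu}
Suppose that $k_{2p}=-k_{2p-1}$ for all $p$, and let $\pi_0=(\{1,2\},\dots,\{N-1,N\})$. As rational functions of $\lambda$,
\begin{equation}\label{api}
a(\pi_0)=\prod_{p=1}^Ms_{2p-1}\sum_IZ(\lambda[I])\prod_{l\in I}\alpha(\lambda_l)=\prod_{p=1}^Ms_{2p-1}\sum_I\beta^IZ_I(\lambda),
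\end{equation}
where $Z_I(\lambda)=Z(-\lambda_I)Z(\lambda_{I^c})\prod_{l\in I,\,m\notin I}f(\lambda_l-\lambda_m)$. Moreover $\sum_IZ_I(\lambda)=0$ for every nonempty list $\lambda$.
\end{lemma}

\begin{proof}
Put $\theta_l^\pm=(\lambda_l\pm\ii u)^2$ and $v_p=s_{2p-1}^2$. In \eqref{phi} take $j_l=2l-1$ and antisymmetrize within each pair. This gives
\[
a(\pi_0)=\frac{\prod_p4\ii u\,s_{2p-1}}{\prod_{l,p}(\theta_l^+-v_p)}\,W_M,\qquad W_M=\sum_{\sigma\in\fS_M}\sigma\prod_{l<m}f(\lambda_l-\lambda_m)(\theta_l^+-v_m)(\theta_m^--v_l).
\]
The next formula is a form of Tsuchiya's determinant \cite{Ts}, whose relevance to overlaps was observed in \cite{Po}.

\begin{claim}
We have
\[
W_M=\frac{\prod_{l,p}(\theta_l^+-v_p)(\theta_l^--v_p)}{\prod_{l<m}(\lambda_l^2-\lambda_m^2)(v_m-v_l)}\,\det\Bigg(\frac1{(\theta_l^+-v_p)(\theta_l^--v_p)}\Bigg).
\]
\end{claim}

Both sides equal $1$ for $M=1$. Both are symmetric in $\lambda$ and are polynomials of degree less than $M$ in $v_M$. At $v_M=\theta_M^+$, each side becomes its version for $M-1$ multiplied by
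\[
\prod_{l<M}(\lambda_l-\lambda_M-2\ii u)(\lambda_l+\lambda_M+2\ii u)(\theta_M^--v_l).
\]
By induction and symmetry the two sides agree at the $M$ points $v_M=\theta_l^+$, which proves the claim.

Each entry of the determinant equals $(4\ii u\lambda_l)^{-1}\big((\theta_l^--v_p)^{-1}-(\theta_l^+-v_p)^{-1}\big)$. Expand by rows into Cauchy determinants, and use
\begin{equation}\label{vdm}
f(\nu_l+\nu_m)=\frac{(\nu_l-\ii u)^2-(\nu_m-\ii u)^2}{\nu_l^2-\nu_m^2}.
\end{equation}
This gives the first sum in \eqref{api}. The second equals it term by term, by the definition of $\beta_l$.

For the last statement, define an associative product on symmetric functions of lists by
\[
(\phi\star\phi')(\lambda)=\sum_I\phi(\lambda_I)\phi'(\lambda_{I^c})\prod_{l\in I,\,m\notin I}f(\lambda_l-\lambda_m).
\]
Let $\check Z(\nu)=Z(-\nu)$. Then $(Z\star\check Z)(\lambda)=\sum_IZ(\lambda[I])$. By \eqref{vdm} this is a multiple of $\det\big((\theta_l^-)^{j-1}-(\theta_l^+)^{j-1}\big)$, whose first column is zero. So $\check Z$ is the inverse of $Z$, and $\sum_IZ_I=\check Z\star Z$ also vanishes on nonempty lists.
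\end{proof}

\begin{theorem}\label{cond}
Let $(k,\lambda)$ be a regular solution with $N=2M$. Then $\langle\Phi_M|\Psi_{k,\lambda}\rangle=0$ unless the solution is paired. If it is paired and ordered as in \eqref{paired}, then
\begin{equation}\label{ov}
\langle\Phi_M|\Psi_{k,\lambda}\rangle=(-\ii)^\delta(2u)^n\prod_{p=1}^M\sin k_{2p-1}\prod_{l=1}^n\frac{\hat f(\mu_l)^\delta}{\mu_l^2}\prod_{l<m}\hat f(\mu_l-\mu_m)\hat f(\mu_l+\mu_m)\,\det G^+.
\end{equation}
If moreover $\Psi_{k,\lambda}\neq0$, then $\det G^\pm\neq0$ and
\begin{equation}\label{weight}
\frac{|\langle\Phi_M|\Psi_{k,\lambda}\rangle|^2}{\|\Psi_{k,\lambda}\|^2}=\Bigg|\frac{\prod_{p=1}^M\sin^2k_{2p}}{(2u)^\delta\prod_{l=1}^n\mu_l^2(\mu_l^2+u^2)}\cdot\frac{\det G^+}{\det G^-}\Bigg|.
\end{equation}
\end{theorem}

\begin{proof}
By Propositions \ref{term} and \ref{vanish} and Lemma \ref{jac}(i), the overlap vanishes unless $\cP$ covers $X$. So assume that $k_{2p}=-k_{2p-1}$ at the base point. Then $R_{\cP}\equiv a(\pi_0)\pmod{\fe_{\cP}}$. Also $s_{2p-1}\neq0$, because $z_{2p}\neq z_{2p-1}$.

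We evaluate $a(\pi_0)$ by a second application of Lemma \ref{jac}. The ring is now $\cA/\fe_{\cP}$, the index set is $\{1,\dots,M\}$, and the units are the $\beta_l$. The family $\cP'$ of blocks consists of the pairs $\{l,m\}$ with $\lambda_l=-\lambda_m$ at the base point, together with $\{l\}$ if $\lambda_l=0$ there. The regular sequence is $\xi_{p'}=\sum_{l\in p'}\lambda_l$.

\begin{claim}\label{spin}
The elements $F'=a(\pi_0)/\prod_ps_{2p-1}$ and $g'_I=\xi^{\cP'}Z_I$ satisfy the hypotheses of Lemma \ref{jac}. If $\cP'$ does not cover $\{1,\dots,M\}$, then $R'_{\cP'}$ vanishes on $\xi=0$. If it does, then the value of $R'_{\cP'}$ at the base point is
\[
(-1)^\delta\prod_{l=1}^n\frac{-2\ii u\,\hat f(\mu_l)^\delta}{\mu_l^2}\prod_{l<m}\hat f(\mu_l-\mu_m)\hat f(\mu_l+\mu_m).
\]
\end{claim}

The roots are distinct. So near the base point, the only poles of $Z_I$ are simple poles on $\xi_{p'}=0$, for the blocks $p'$ contained in $I$ or in $I^c$. Suppose $p'\cap I=\emptyset$. On $\xi_{p'}=0$ we have $\prod_{l\in p'}\alpha(\lambda_l)=1$, and $\lambda[I\cup p']$ is a reordering of $\lambda[I]$. The singular factors of $Z(\lambda[I])$ and $Z(\lambda[I\cup p'])$ are $f(\pm\xi_{p'})$ for a pair, and $\pm1/\xi_{p'}$ for a singleton. So the terms $I$ and $I\cup p'$ of \eqref{api} have opposite residues, and (a) holds.

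Now suppose $p'\subseteq I$, and let $\hat\lambda$ be $\lambda$ with the block $p'$ deleted. On $\xi_{p'}=0$ the definition of $Z_I$ gives
\[
\xi_{p'}Z_I(\lambda)=c_{p'}\prod_{l\in p',\,m\notin p'}f(\lambda_l-\lambda_m)\cdot Z_{I\setminus p'}(\hat\lambda),
\]
where $c_{p'}=-2\ii u/\lambda_l^2$ for a pair containing $l$, and $c_{p'}=-1$ for a singleton. The prefactor does not depend on $I$. Remove the blocks of a set $J\subseteq\cP'$ one at a time in this way. If some root remains, the sum over $I\supseteq\cup J$ vanishes by Lemma \ref{tsu}. If none remains, we are left with the product of the prefactors, which is the stated value. This proves the claim.

If $\cP'$ does not cover $\{1,\dots,M\}$, then Lemma \ref{jac}(i) shows that $a(\pi_0)=0$ in $\cO/\fe_{\cP}$. A second use of Lemma \ref{jac}(i) shows that the overlap is zero. This proves the vanishing statement.

Suppose then that the solution is paired. The functions $y_p=1-1/b^p$ and $y'_{p'}=1-1/\beta^{p'}$ vanish identically on the submanifold $\epsilon=\xi=0$, because negating all momenta and roots inverts $b_j$ and $\beta_l$. Hence there is a matrix $B$ over $\cA$ with
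\[
\binom y{y'}=B\binom\epsilon\xi.
\]
Modulo $\fe_{\cP}$ we have $y'=B^{\cP}\xi$. So Claim \ref{spin} and Lemma \ref{jac}(ii), applied with the matrix $B^{\cP}$, give
\[
a(\pi_0)=\gamma\det B^{\cP}\quad\text{in }\cO/\fe_{\cP},\qquad\text{where }\gamma=R'_{\cP'}\prod_ps_{2p-1}.
\]
In $\cO$ we have $y'=0$. So Lemma \ref{jac}(ii), now applied with $B$, shows that the overlap is the value of $\gamma\det B$ at the base point.

At that point $d\epsilon_p=\ii(dk_{2p-1}+dk_{2p})$. These forms and the $d\xi_{p'}$ are a basis of the forms fixed by the involution of the indices. Since $dy_p=d\log b^p$ and $dy'_{p'}=d\log\beta^{p'}$ there, we get $\det B=\ii^{n+\delta}\det G^+$. This proves \eqref{ov}.

Finally, $\det G=\det G^+\det G^-$ and
\[
\prod_{l<m}\hat f(\lambda_l-\lambda_m)=\prod_{l=1}^n\frac{\mu_l^2+u^2}{\mu_l^2}\,\hat f(\mu_l)^{2\delta}\prod_{l<m}\hat f(\mu_l-\mu_m)^2\hat f(\mu_l+\mu_m)^2.
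\]
So \eqref{weight} follows from \eqref{ov} and Proposition \ref{norm}.
\end{proof}

Here is an example that can be checked by hand. Let $L=3$, $U=4$ and $M=2$. There is a paired solution of energy $10$ in which $\mu_1^2=2$ and $\cos k_2,\cos k_4$ are the complex roots of $2c^2+5c+6$. One finds $\sin^2k_2\sin^2k_4=39/4$, $\det G^+=-2208$ and $\det G^-=-1794$, so \eqref{weight} equals $2$. On the other hand, $\Phi_2/\sqrt3$ is the first vector of an orthonormal pair on whose span $H$ acts by $\left(\begin{smallmatrix}8&2\sqrt2\\2\sqrt2&6\end{smallmatrix}\right)$. The weight of the eigenvalue $10$ in $\Phi_2$ is therefore $3\cdot\frac23=2$.

\section{Special Cases}

We now use the symmetries of the chain to pass from the condensate to product states. Let $L=2\ell$, $M\leq\ell$, and $\eta^\dagger=\sum_x(-1)^xd_x^\dagger$. The operators $\eta,\eta^\dagger$ generate a copy of $\mathfrak{sl}_2$, and $H\eta^\dagger=\eta^\dagger(H+U)$. By a theorem of Essler, Korepin and Schoutens \cite{EKS}, the Bethe vector of a regular solution is annihilated by $\eta$ and by the spin raising operator. For $0\leq r\leq L-2M$ we therefore have
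\begin{equation}\label{desc}
\|(\eta^\dagger)^r\Psi_{k,\lambda}\|^2=\frac{r!\,(L-2M)!}{(L-2M-r)!}\,\|\Psi_{k,\lambda}\|^2.
\end{equation}
For $v,w\in\mathbb C^2$ consider the product state
\[
\langle v,w|=\langle0|\prod_{x\text{ odd}}(v_0+v_1d_x)\prod_{x\text{ even}}(w_0+w_1d_x).
\]
It is a spin singlet. So it is orthogonal to the Bethe vectors with $N>2M$, which have nonzero spin, and to all their descendants. This is why only $N=2M$ matters.

\begin{corollary}[Product states]\label{prod}
For every regular solution with $N=2M\leq L$,
\[
\sum_{r\geq0}\frac{t^r}{r!}\,\langle v,w|(\eta^\dagger)^r|\Psi_{k,\lambda}\rangle=\big((v_0-tv_1)(w_0+tw_1)\big)^{\ell-M}\Big(\frac{v_0w_1+v_1w_0}2\Big)^M\langle\Phi_M|\Psi_{k,\lambda}\rangle.
\]
\end{corollary}

\begin{proof}
If $v_0=w_0=1$, then $\langle v,w|=\langle0|e^{(w_1+v_1)\zeta/2}e^{(w_1-v_1)\eta/2}$. Since $\eta\Psi_{k,\lambda}=0$, the case $t=0$ follows by homogeneity. Applying $e^{t\eta^\dagger}$ to $\langle v,w|$ replaces $v_0$ by $v_0-tv_1$ and $w_0$ by $w_0+tw_1$.
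\end{proof}

\begin{corollary}[Density wave]\label{cdw}
Let $|D\rangle=\prod_{x\text{ even}}d_x^\dagger|0\rangle$, and let $\Psi=(\eta^\dagger)^r\Psi_{k,\lambda}\neq0$. Then $\langle D|\Psi\rangle$ is nonzero if and only if $r=\ell-M$ and the solution is paired. In that case $|\langle D|\Psi\rangle|^2/\|\Psi\|^2$ is the right side of \eqref{main}.
\end{corollary}

\begin{proof}
Take $v=(1,0)$ and $w=(0,1)$ in Corollary \ref{prod}. Only $r=\ell-M$ contributes, and then $\langle D|\Psi\rangle=2^{-M}r!\,\langle\Phi_M|\Psi_{k,\lambda}\rangle$. The factor in \eqref{desc} is $(2r)!$. Now apply Theorem \ref{cond}, noting that \eqref{weight} is nonzero.
\end{proof}

Let $\mathsf W$ be the Shiba transformation, a unitary operator that fixes $c_{x,\up}$ and conjugates $c_{x,\dn}$ to $(-1)^xc^\dagger_{x,\dn}$. Showing the coupling in the notation, we have
\[
\mathsf WH(-U)\mathsf W^{-1}=H(U)-U\sum_xn_{x,\up}.
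\]
It turns empty sites into down spins and doublons into up spins. So it carries the Bethe vectors of $H(-U)$ and their descendants to eigenvectors of $H(U)$ built over the polarized state.

\begin{corollary}[N\'eel state]\label{neel}
Let $(k,\lambda)$ be a regular solution at coupling $-U$, with $N=2M\leq L$ and $\Psi_{k,\lambda}\neq0$. Then $\Psi=\mathsf W(\eta^\dagger)^{\ell-M}\Psi_{k,\lambda}$ is a half-filled eigenvector of $H(U)$ with energy $UM-2\sum_j\cos k_j$. Its overlap with the N\'eel state is nonzero if and only if the solution is paired. In that case \eqref{main} holds, with $G$ the Gaudin matrix of this solution.
\end{corollary}

\begin{proof}
Up to a phase, $\mathsf W|D\rangle$ is the N\'eel state. Apply Corollary \ref{cdw} at coupling $-U$.
\end{proof}

In the same way, Corollary \ref{prod} gives the overlaps of every canted N\'eel state, in which the two sublattices are polarized in arbitrary directions.

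\section{Other Initial States}

Formula \eqref{weight} has the factorized shape postulated in \cite[(75)]{RBC}. The initial states for which it was postulated, \cite[(56)]{RBC}, are proportional to
\[
\Psi_0=\prod_{l=1}^{L/2}(1+tX_l)|0\rangle,\qquad X_l=d^\dagger_{2l-1}-d^\dagger_{2l}+c^\dagger_{2l-1,\up}c^\dagger_{2l,\dn}-c^\dagger_{2l-1,\dn}c^\dagger_{2l,\up}.
\]
The conjecture rests on the assumption that these states are annihilated by the odd charges, so that only solutions with opposite momenta contribute. We show that this assumption does not hold. Theorem \ref{cond} therefore cannot be extended to these states.

\begin{proposition}
Let $L\geq8$ be even, and let $t,U\neq0$.
\begin{enumerate}
\item[(i)] There is a regular solution whose momenta are not symmetric under $k\mapsto-k$ and whose Bethe vector is not orthogonal to $\Psi_0$.
\item[(ii)] No nontrivial linear combination of $\Psi_0$ and its translate by one site is annihilated by $Q$.
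\end{enumerate}
\end{proposition}

\begin{proof}
For (i), take $N=2$, $k=(\pi/L,\pi-\pi/L)$ and $\lambda_1=\sin(\pi/L)$. Since $\rho(0)=-1$, this is a regular solution. Both vectors $\varphi_w$ equal $2(\dn\up-\up\dn)$. Hence $\Psi(x,x)=0$ and
\[
\Psi(x,x+1)=2(-1)^x(z_2-z_1)(\dn\up-\up\dn).
\]
So all the vectors $X_l|0\rangle$ have the same nonzero overlap with $\Psi$.

For (ii), consider the configuration with spins $\up\dn\up\dn$ at the sites $1,3,5,6$. In $\Psi_0$ each cell $\{2l-1,2l\}$ holds an even number of electrons, and each term of $Q$ moves one electron. So for this spin component,
\[
(Q\Psi_0)(1,3,5,6)=\Psi_0(3,3,5,6)-\Psi_0(1,1,5,6)-U\Psi_0(1,2,5,6)=\pm Ut^2\neq0.
\]
For the translate the cells are $\{2l,2l+1\}$. Four of these hold an odd number of electrons in our configuration, so the corresponding value is zero. Shifting the configuration by one site exchanges the roles of the two states. Their images under $Q$ are therefore linearly independent.
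\end{proof}

\end{document}
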